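\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\X}{\mathcal{X}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title[Constructible subcategories over tame algebras]{The Second Brauer-Thrall Conjecture for Constructible Subcategories over Tame Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16G70, 03C60}
\keywords{Brauer-Thrall conjectures, tame algebras, constructible subcategories, generic modules, Ziegler spectrum}

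\begin{abstract}
We prove the second Brauer-Thrall conjecture for all constructible subcategories over all tame algebras: if a finitely presented functor vanishes on infinitely many finite dimensional indecomposable modules, then it vanishes on a generic module, and hence on infinitely many indecomposables in each of infinitely many dimensions. It even suffices that the functor grows sublinearly along a sequence of indecomposables. The statement was known when the Krull-Gabriel dimension of the algebra is defined, and it is false without tameness. The proof does not use the classical second Brauer-Thrall theorem, and gives a proof of it without multiplicative bases or coverings.
\end{abstract}
\maketitle

\section*{Introduction}

The second Brauer-Thrall conjecture, a theorem of Bautista and Bongartz over algebraically closed fields \cite{Ba,Bo}, says that a finite dimensional algebra $A$ of infinite representation type has infinitely many indecomposable modules in each of infinitely many dimensions. Schlegel \cite{S} studied how far this extends to \emph{constructible subcategories}
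\[\X_F=\{X\in\Mod A\mid F(X)=0\},\]
where $F$ is a finitely presented functor. Such a category is of \emph{infinite type} if it has infinitely many finite dimensional indecomposables up to isomorphism, and of \emph{strongly unbounded type} if it has infinitely many in each of infinitely many dimensions.

Schlegel showed that the first property implies the second when the Krull-Gabriel dimension of $A$ is defined. He also gave a counterexample over a wild algebra, suggested by Benson and built from the representations of $\mathfrak{sl}_2$ \cite[Theorem 4.7, Example 4.1]{S}. His hypothesis forces $A$ to be tame, but it excludes tubular algebras and non-domestic string algebras. By a conjecture of Prest it should hold exactly for the domestic algebras \cite[Conjecture 9.1.15]{P}. Our main result is that tameness alone suffices.

\medskip\noindent
\textbf{Theorem A} (Theorem \ref{main}). \textit{Let $k$ be an algebraically closed field, $A$ a tame finite dimensional $k$-algebra and $\X=\X_F$ a constructible subcategory of $\Mod A$. The following are equivalent.
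\begin{itemize}
\item[(1)] $\X$ is of infinite type.
\item[(2)] $\X$ is of strongly unbounded type.
\item[(3)] $\X$ contains a generic module.
\item[(4)] For every $\varepsilon>0$ there are infinitely many non-isomorphic finite dimensional indecomposable modules $M$ with $\dim F(M)<\varepsilon\dim M$.
\end{itemize}}
\medskip

A \emph{generic} module is an infinite dimensional indecomposable module of finite length over its endomorphism ring. Condition (4) shows that there is a gap: a functor which is non-zero on every generic module grows linearly on almost all indecomposables.

By \cite[Example 2.6]{S}, the theorem applies to Hom- and Ext-orthogonals of a module, modules of bounded projective dimension, functorially finite torsion classes and $\Delta$-good modules, and to all finite intersections of these. The case $F=0$, together with Drozd's dichotomy \cite{D}, is the theorem of Bautista and Bongartz, which we do not use. The descent argument of \cite{S} gives the following.

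\medskip\noindent
\textbf{Theorem B} (Corollary \ref{perfect}). \textit{Let $k$ be an infinite perfect field and $A$ a finite dimensional $k$-algebra such that $A\otimes_k\bar k$ is tame. Then every constructible subcategory of $\Mod A$ of infinite type is of strongly unbounded type.}
\medskip

We do not prove Prest's conjecture. We do obtain one of its predictions unconditionally, compare \cite[Lemma 4.4]{S}.

\medskip\noindent
\textbf{Theorem C} (Corollary \ref{domestic}). \textit{Let $A$ be a domestic algebra over an algebraically closed field. The Ziegler closure of every infinite set of finite dimensional indecomposable modules contains a generic module.}
\medskip

This fails for tubular algebras, where modules can accumulate at an irrational slope \cite{HP}. So Theorem A does not extend to arbitrary definable subcategories.

The difficulty in Theorem A is that the generic module need not be a limit of the given modules. We therefore construct new modules in $\X$ which are periodic under the Auslander-Reiten translation $\tau$. Assuming that $\X$ has no generic module, the steps are as follows.
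\begin{itemize}
\item \textbf{The translation moves modules very little.} Counting pairs consisting of a module and an endomorphism shows that $\tau$ changes $\dim G(M)$ by $O(\sqrt{\dim M})$, for every finitely presented functor $G$. For one functor that measures the size of $M$, the change is bounded.
\item \textbf{Limits can be imitated by modules.} Large modules are cut into pieces from a finite list, and the pieces are glued generically with new multiplicities. The result satisfies exactly any finite set of linear relations that the original modules satisfy asymptotically.
\item \textbf{Finitely many relations suffice.} The functions $\dim\Hom(-,\tau^iV)$ with $i\ge0$ span a finite dimensional space on $\X$. This rests on a periodicity result for irreducible maps along infinite sectional paths.
\item \textbf{Tubes.} Together these steps give a periodic orbit in $\X$ outside any prescribed finite set. Its tube yields a generic module in $\X$, a contradiction.
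\end{itemize}

Several ideas come from earlier work. Counting parameters through endomorphisms and their Jordan types goes back to Kac and Hua \cite{K,H}. Reduction to subspace problems is the method of Nazarova and Roiter, see \cite{GNRSV}. Our limits are Sylvester rank functions, used for finite dimensional algebras by Elek \cite{E}. The finiteness of the list of pieces is close in spirit to the recent proof that tame algebras have representation dimension at most three \cite{CCWX}. Kernels of irreducible maps along sectional paths were studied by Brenner \cite{Br}, and additive functions on orbit graphs by Happel, Preiser and Ringel \cite{HPR}.

\section{Preliminaries}

Unless stated otherwise, $k$ is algebraically closed, $A$ is a tame finite dimensional $k$-algebra, and modules are finite dimensional and counted up to isomorphism. We may assume that $A$ is basic. We write $[M,N]=\dim\Hom_A(M,N)$.

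\subsection{Dimension functions}
Let $C(A)$ be the category of finitely presented functors $\Mod A\to\mathrm{Ab}$. Let $\Lambda$ be the group of functions on $\mod A$ generated by the functions $\dim G\colon M\mapsto\dim G(M)$ with $G\in C(A)$. It contains $\dim$, and also the multiplicity of any indecomposable $V$ as a direct summand, which is given by the simple functor at $V$.

Finitely presented functors on $\mod A$ of either variance have finite resolutions by representable functors, and $k$-duality exchanges the two kinds. Hence $\Lambda$ is generated by the functions $[V,-]$, and also by the functions $[-,V]$. Consequently, for $\varphi\in\Lambda$ there is a constant $c$ such that for all modules $L\subseteq M$
\begin{equation}\label{lip}
|\varphi(M)-\varphi(L)|\le c\dim M/L,\qquad|\varphi(M)-\varphi(M/L)|\le c\dim L .
\end{equation}

\subsection{Auslander-Reiten theory}
The following can be found in \cite[Chapters IV, V]{ARS}. An exact sequence $\xi\colon0\to K\to E\xrightarrow{\pi}Z\to0$ has the \emph{defects}
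\begin{align*}
\xi^*(M)&=\coker(\Hom(M,E)\to\Hom(M,Z)),\\
\xi_*(M)&=\coker(\Hom(E,M)\to\Hom(K,M)).
\end{align*}
We identify $\xi_*(M)$ with the space of pushouts of $\xi$ in $\Ext^1(Z,M)$, that is, with the classes killed by pullback along $\pi$. The defect formula reads
\begin{equation}\label{defect}
\dim\xi_*(M)=\dim\xi^*(\tau^{-1}M).
\end{equation}
A class in $\Ext^1(W,M)$ is zero if its pushouts along all maps $M\to\tau W$ are zero. For a minimal projective presentation $P_1\to P_0\to Z\to0$ one has
\begin{equation}\label{AR}
[N,\tau Z]=[Z,N]-[P_0,N]+[P_1,N].
\end{equation}
Let $\Lambda_0\subseteq\Lambda$ be generated by the finitely many functions $[P,-]$, $[S,-]$ and $\dim\Ext^1(S,-)$, with $P$ indecomposable projective and $S$ simple. By \eqref{AR} and its dual,
\begin{equation}\label{shift}
[\tau^{-1}(-),V]-[-,\tau V]\in\Lambda_0\quad\text{for all }V.
\end{equation}
In particular $\Lambda$ is stable under $\varphi\mapsto\varphi\circ\tau^{-1}$.

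An irreducible monomorphism $X\to Y$ has an indecomposable cokernel $p\colon Y\to C$, and the following holds.
\begin{itemize}
\item[(W)] For every $v\colon V\to C$, either $v$ factors through $p$ or $p$ factors through $v$.
\end{itemize}
The dual holds for irreducible epimorphisms.

\subsection{Tame algebras and generic modules}\label{tame}
We use the following facts.
\begin{itemize}
\item[(1)] The indecomposables of each dimension lie in finitely many families parametrised by $k$. So all modules of dimension $d$ occur in one algebraic family over a variety of dimension at most $d$.
\item[(2)] In each dimension almost all indecomposables are \emph{homogeneous}, that is, they lie in homogeneous tubes \cite[Corollary E]{CB1}.
\item[(3)] A constructible subcategory with infinitely many indecomposables of one dimension contains a generic module. If it contains a generic module, then it is of strongly unbounded type \cite[Remark 4.2, Proposition 4.3]{S}.
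\item[(4)] Every function $C(A)\to\mathbb Z_{\ge0}$ which is additive on exact sequences is a sum of functions $G\mapsto\operatorname{length}_{\End(X)}G(X)$, with $X\in\Mod A$ indecomposable of finite endolength \cite[Section 5]{CB3}.
\end{itemize}

\begin{lem}\label{growth}
Suppose that $\X_F$ has no generic module. Let $M_1,M_2,\dots$ be modules with a bounded number of indecomposable summands and $\dim M_r\to\infty$. If for every $V$ the sequence $[V,M_r]$ is eventually an arithmetic progression, then $\dim F(M_r)\to\infty$.
\end{lem}
\begin{proof}
For $G\in C(A)$ the sequence $\dim G(M_r)$ is eventually arithmetic. Its slope $\chi(G)$ is a non-negative integer, and $\chi$ is additive. It is non-zero on the forgetful functor and zero on all simple functors. So the modules provided by (4) are generic, and there is at least one. If $\chi(F)=0$, they lie in $\X_F$. Hence $\chi(F)>0$.
\end{proof}

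\section{The Translation over a Tame Algebra}

We compare a module with its translate. Tameness enters through the following count.

\begin{lem}\label{pairs}
Let $R$ be a finite dimensional algebra whose unit group acts on a variety $\mathcal V$. Let $\mathcal J\subseteq\mathcal V\times R$ be a closed set whose fibre over each $v$ is a subalgebra with unit group the stabiliser of $v$. Suppose given $d$-dimensional modules $Y_v$, forming an algebraic family locally on $\mathcal V$, such that $Y_v\cong Y_w$ only if $v$ and $w$ lie in one orbit. Then $\dim\mathcal J\le\dim R+d$.
\end{lem}
\begin{proof}
Let $(Y'_q)$ be the family of Section \ref{tame} (1), and let $\mathcal V_s$ be the set of points with an orbit of dimension $s$. The constructible set $\{(v,q)\mid v\in\mathcal V_s,\ Y_v\cong Y'_q\}$ maps onto $\mathcal V_s$, and its fibre over each $q$ has dimension at most $s$. So $\dim\mathcal V_s\le s+d$. The fibres of $\mathcal J$ over $\mathcal V_s$ have dimension $\dim R-s$.
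\end{proof}

In particular, the pairs $(Y,g)$ consisting of a module structure on $k^d$ and an endomorphism form a variety of dimension at most $d^2+d$.

\begin{prop}\label{sqrt}
For every $\varphi\in\Lambda$ there is a constant $c$ such that
\[|\varphi(\tau^{-1}M)-\varphi(M)|\le c\sqrt{\dim M}\]
for all indecomposable modules $M$.
\end{prop}
\begin{proof}
The group $\Lambda$ is generated by the functions $\dim\xi^*$ and the functions $[-,S]$ with $S$ simple. The latter differ from functions of the first kind by the multiplicity of a projective module. By \eqref{defect} and duality, it therefore suffices to bound $\dim\xi_*(M)-\dim\xi^*(M)$ from above, for a sequence $\xi\colon0\to K\to E\xrightarrow{\pi}Z\to0$.

Put $n=\dim M$ and let $m,e$ be positive integers. Set $J=(k[t]/t^n)^e$, $w=mn$, $z=\dim(Z\otimes_kJ)$ and $d=w+z$. Consider triples $(Y,g,\psi)$, where $Y$ is a module structure on $k^d$, $g\in\End(Y)$ and $\psi\in\Hom(Y,Z\otimes J)$. Let $\mathcal A$ be the constructible set of triples such that
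\begin{itemize}
\item $\psi g=t\psi$, and $\pi\otimes1=\psi s$ for some $s\colon E\otimes J\to Y$;
\item $\ker\psi\cong M^m$, and $g$ acts on it by a radical endomorphism.
\end{itemize}

We first compute $\dim\mathcal A$. The surjective linear map $\psi$ contributes $dz$. The structure on its kernel, together with the radical endomorphism, contributes $w^2-m^2$. The extension class may be any element of $\Hom_{k[t]}(J,\xi_*(M^m))$. This space has dimension $em\dim\xi_*(M)$, since the $n$-th power of the radical endomorphism is zero. The cocycles in a given class contribute $wz-[Z\otimes J,M^m]$, and the remaining block of $g$ contributes $[Z\otimes J,M^m]$. Thus
\[\dim\mathcal A=d^2-m^2+em\dim\xi_*(M).\]

Let $P(Y)$ be the space of maps $Y\to Z\otimes J$ that factor through $\pi\otimes1$. Pass to a constructible subset of $\mathcal A$ of the same dimension on which $p=\dim P(Y)$ is constant. Keep the pairs $(Y,\psi)$ that occur, but allow all $g$ with $\psi g-t\psi\in P(Y)$. Since $\psi(g+sh)=\psi g+(\pi\otimes1)h$, the resulting set has dimension at least $\dim\mathcal A+p$.

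For fixed $(Y,g)$, the class of $\psi$ modulo $P(Y)$ is a $k[t]$-linear map from the dual of $\xi^*(Y)$ to $J$. So the fibre over $(Y,g)$ has dimension at most $p+e\dim\xi^*(Y)$. By \eqref{lip} we have $\dim\xi^*(Y)\le m\dim\xi^*(M)+cne$, with $c$ depending only on $\xi$. Lemma \ref{pairs} now gives
\[em\,(\dim\xi_*(M)-\dim\xi^*(M))\le m^2+cne^2+d.\]
Replacing $(m,e)$ by large multiples removes the term $d$. Letting $m/e$ tend to $\sqrt{cn}$ gives the bound $2\sqrt{cn}$.
\end{proof}

The next construction is used twice. Given $\xi$ and a module $M$, put $u=\dim\xi^*(M)$ and choose $\psi\colon M\to Z^u$ whose components form a basis of $\xi^*(M)$. The pullback $N=N(M)$ of $\psi$ and $E^u\to Z^u$ fits into exact sequences
\begin{gather}
0\longrightarrow K^u\overset{a}{\longrightarrow}N\longrightarrow M\longrightarrow0,\label{one}\\
0\longrightarrow N\longrightarrow M\oplus E^u\longrightarrow Z^u\longrightarrow0.\label{two}
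\end{gather}
The second is the pushout of $\xi^u$ along $a$, and the inclusion $K^u\to E^u$ factors through $a$.

\begin{lem}\label{strip}
Suppose that $\xi^*(E)=0$, and that $\lambda a$ extends to $E^u$ for every $\lambda\colon N\to Z$. Then $\xi^*(N)=0$.
\end{lem}
\begin{proof}
Each $\lambda$ extends to the pushout $M\oplus E^u$. Modulo maps that factor through $\pi$, the extension is a combination of the components of $M\oplus E^u\to Z^u$. These vanish on $N$.
\end{proof}

\begin{prop}\label{four}
Let $\xi$ be an almost split sequence over a factor algebra of $A$. Then $|\dim\xi_*(M)-\dim\xi^*(M)|\le4$ for every indecomposable $A$-module $M$ other than $K$ and $Z$.
\end{prop}
\begin{proof}
Neither $K$ nor $Z$ is a summand of $E$, so $\xi^*(E)=0=\xi_*(E)$. We translate the claim into a subspace problem. Let $N=N(M)$ and $H=\xi_*(N)$, and let $U\subseteq H$ be spanned by the components of $a$.

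\emph{Step 1: $\xi^*(N)=0$, and $K$ is not a summand of $N$.} For $\lambda\colon N\to K$, the pushout of \eqref{one} along $\lambda a$ splits. Since $\rad\End(K)$ kills $\xi$, the residues of the components of $\lambda a$ give a linear relation between the components of $\psi$ in $\xi^*(M)$. So they vanish, and $\lambda a$ extends to $E^u$. The same conclusion holds for $\lambda\colon N\to Z$, trivially so if $Z\not\cong K$. Lemma \ref{strip} gives $\xi^*(N)=0$. A split epimorphism $N\to K$ would extend to $M\oplus E^u$, which is impossible.

\emph{Step 2: $\dim U=u$ and $H/U\cong\xi_*(M)$.} All maps $K\to M$ and $E\to M$ lift to $N$, because their composites with $\psi$ are radical. So $H\to\xi_*(M)$ is surjective with kernel $U$. A linear relation between the components of $a$ in $H$ would split off a copy of $Z$ from $M\oplus E^u$ in \eqref{two}.

\emph{Step 3: if $\alpha\in\End(N)$ preserves $U$, it has only one eigenvalue on $H$.} Such an $\alpha$ extends to an endomorphism $(\alpha,\beta,\gamma)$ of \eqref{two}, where $\gamma$ is the scalar matrix of $\alpha$ on $U$. The component $M\to M$ of $\beta$ has only one eigenvalue. It induces the action of $\beta$ on $\xi^*(M\oplus E^u)=\xi^*(M)$, which is the transpose of $\gamma$. It also induces the action on $\xi_*(M\oplus E^u)=\xi_*(M)\cong H/U$.

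\emph{Step 4: subspaces are recovered from modules.} Let $R$ be the image of $\End(N^m)$ in $\End_k(H^m)$. A basis of a $v$-dimensional subspace $U'\subseteq H^m$ gives an extension
\[0\to N^m\to Y'\xrightarrow{p'}Z^v\to0\]
and a map $s'\colon E^v\to Y'$ with $p's'=\pi^v$. The components of $p'$ span $\xi^*(Y')$: the restriction of a map $Y'\to Z$ to $N^m$ lifts to $E$, and the lift extends to $Y'$ because $\xi_*(E)=0$. They are independent, since a relation would give a split epimorphism $N^m\to K$.

Let $\theta\colon Y'\to Y''$ be an isomorphism, where $Y''$ comes from $U''$. Then $p''\theta=\gamma p'+\pi^vh$ with $\gamma\in\mathrm{GL}_v(k)$. So $\theta-s''h$ restricts to an endomorphism $\alpha$ of $N^m$ that maps $U'$ isomorphically onto $U''$. The space $H^m/U'$ embeds in $\xi_*(Y')$, and $\xi_*(\theta-s''h)=\xi_*(\theta)$ is bijective. Hence $\alpha$ is bijective on $H^m$, and $U',U''$ are conjugate under a unit of $R$. By Lemma \ref{pairs},
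\begin{equation}\label{upper}
\dim\{(U',r)\mid r\in R,\ rU'\subseteq U'\}\le\dim R+O(m).
\end{equation}

\emph{Step 5: the count.} We may assume $H\ne0$. By Step 3 the subalgebra of $R$ preserving $U^m$ is $M_m(S)$ for a local algebra $S$. Let $m$ be even and let $r$ be a general element of $M_m(\rad S)$. Let $\nu_i$ and $\mu_i$ be the dimensions of $\ker r^i/\ker r^{i-1}$ on $H^m$ and on $U^m$. They are divisible by $m$. Indeed, the powers of $r$ are matrices over the ring of generic $m\times m$ matrices. This ring lies in a division algebra of degree $m$ \cite{Am}, where Gaussian elimination applies.

For a partition $\kappa$ with $\kappa_i\le\nu_i$, the $r$-stable subspaces with these invariants form a variety of dimension $\sum\kappa_i(\nu_i-\kappa_i)$. This is the dimension of the space of $k[t]$-linear embeddings minus that of the automorphism group of their source. The conjugates of the pairs $(U^m,r)$ form a set of dimension $\dim R-m^2$. So its image in $R$ has dimension at least $\dim R-m^2-\sum\mu_i(\nu_i-\mu_i)$. Over this image take the stable subspaces with $\kappa_i=\nu_i/2$. We obtain a set of pairs of dimension at least
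\[\dim R-m^2+\tfrac14\sum_i(\nu_i-2\mu_i)^2\ \ge\ \dim R-m^2+\tfrac14m^2\,|\dim H-2u|,\]
where the inequality uses divisibility by $m$. For large $m$, \eqref{upper} gives $|\dim H-2u|\le4$. By Step 2 this is the claim.
\end{proof}

\begin{coro}\label{size}
There are $f\in\Lambda$ and a constant $c$ such that $\dim M\le cf(M)$ and $|f(\tau M)-f(M)|\le c$ for all indecomposable modules $M$.
\end{coro}
\begin{proof}
Choose ideals $\rad A=I_0\supset I_1\supset\dots\supset I_r=0$ with one-dimensional factors. Exactly one indecomposable projective $A/I_{j+1}$-module $P$ has $I_jP\ne0$. Let $\xi_j$ be the almost split sequence over $A/I_{j+1}$ ending in $Z_j=P/I_jP$. Then $\dim\xi_j^*(M)$ is the multiplicity of $Z_j$ in $M/I_{j+1}M$. Let $f(M)$ be $\sum_j\dim\xi_j^*(M)$ plus the number of indecomposable projective summands of $M$. The second inequality follows from Proposition \ref{four} and \eqref{defect}.

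We claim that the kernel of the projective cover of $M/I_jM$ over $A/I_j$ has dimension $O(f(M))$. This is clear for $j=0$. Let $Q\to M/I_{j+1}M$ be the projective cover over $A/I_{j+1}$, with kernel $L$, and put $L'=L\cap I_jQ$. By induction $\dim L/L'=O(f(M))$. The module $Q/L'$ has $Z_j$ as a summand with multiplicity $\dim L'$. So \eqref{lip}, applied to $\dim\xi_j^*$, gives $\dim L'=O(f(M))$, and the claim follows.

For $j=r$, apply \eqref{lip} to the number of projective summands. It shows that the projective cover of $M$ has $O(f(M))$ summands.
\end{proof}

\section{Limits of Indecomposable Modules}

A module $M\ne0$ defines a point $\varphi\mapsto\varphi(M)/\dim M$ of $\mathbb R^\Lambda$. A \emph{limit} is the limit $\rho$ of a net of such points, with $M$ indecomposable and $\dim M\to\infty$. The limits form a compact set. They vanish on multiplicity functions, and by Proposition \ref{sqrt}
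\begin{equation}\label{invariant}
\rho(\varphi\circ\tau^{-1})=\rho(\varphi).
\end{equation}
For a functor $G$ we write $\rho(G)=\rho(\dim G)$. By \eqref{defect} we have $\rho(\xi_*)=\rho(\xi^*)$.

The \emph{kernel} of $\rho$ is $\{G\in C(A)\mid\rho(G)=0\}$. By compactness and Zorn's lemma, it is contained in a kernel that is maximal among the kernels of limits. This section proves the following.

\begin{thm}\label{signs}
Let $\rho$ be a limit with maximal kernel and let $\varphi_1,\dots,\varphi_r\in\Lambda$. There is a module $T$ such that, for each $i$, the number $\varphi_i(T)$ is positive, zero or negative according as $\rho(\varphi_i)$ is.
\end{thm}

Fix such a $\rho$. A \emph{cut} is an exact sequence $\xi\colon0\to K\to E\to Z\to0$ with $\xi^*(E)=0$ and $\rho(\xi^*)>0$. An exact sequence $\eta$ is \emph{negligible} if $\rho(\eta^*)=0$.

\begin{lem}\label{refine}
Let $\xi$ be a cut, and suppose that $\xi_*(V)$ contains no non-zero negligible class. Then there is a cut $\zeta$ ending in $Z$ with $\zeta_*\subseteq\xi_*$ and $\zeta_*(V)=0$.
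\end{lem}
\begin{proof}
We may assume $\xi_*(V)\ne0$. Put $W=\tau^{-1}V$, and let $\zeta$ be given by a right $\add(E\oplus W)$-approximation $E'\to Z$. Then $\zeta^*(E')=0$ and $\zeta_*\subseteq\xi_*$, and $\zeta_*(V)=0$ by \eqref{defect}. It remains to show $\rho(\zeta_*)>0$.

Choose $0\ne\eta\in\xi_*(V)$ killed by $\rad\End(V)$. Let $M$ be indecomposable and not a summand of $V$, and let $x\colon V\to M$. Since $\tau W$ is a summand of $V$, the class $x_*\eta$ is killed by every map $M\to\tau W$. Hence its pullbacks along all maps $W\to Z$ vanish. So do its pullbacks along maps $E\to Z$, since these factor through $\pi$. Thus $\eta_*(M)\subseteq\zeta_*(M)$, and $\rho(\zeta_*)\ge\rho(\eta_*)>0$.
\end{proof}

\begin{lem}\label{adapted}
For every finite set $\mathcal V$ of modules there is a cut $\xi$ with $\xi_*(Z)=0$ and the following property. For each $V\in\mathcal V$ there are negligible sequences $0\to V_j\to V_{j+1}\to Z\to0$ for $0\le j<s$, with $V_0=V$ and $\xi_*(V_s)=0$.
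\end{lem}
\begin{proof}
Since $\rho(f)>0$, one of the sequences $\xi_j$ in the proof of Corollary \ref{size} is a cut. Call it $\xi$. The space $\xi_*(Z)$ is zero or spanned by $\xi$ itself, which is not negligible. By Lemma \ref{refine} we obtain a cut, again called $\xi$, with $\xi_*(Z)=0$.

Suppose that $\eta\colon0\to V\to Y\to Z\to0$ is a non-zero negligible class in $\xi_*(V)$. For a map $K\to Y$, the composite $K\to Z$ extends to $E$, and every map $E\to Z$ lifts to $Y$. So $\xi_*(V)\to\xi_*(Y)$ is surjective, and it kills $\eta$. Repeating this, we reach a module $V_s$ to which Lemma \ref{refine} applies. We treat the modules of $\mathcal V$ one after the other. Earlier vanishing statements persist, since $\xi_*$ only gets smaller.
\end{proof}

Fix a cut $\xi$ with $\xi_*(Z)=0$. By Lemma \ref{strip} we have $\xi^*(N(M))=0$ for all $M$.

\begin{lem}\label{pieces}
There are finitely many indecomposables $C_1,\dots,C_l$ such that, along a net defining $\rho$,
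\[N(M)=C_1^{x_1}\oplus\dots\oplus C_l^{x_l}\oplus P\quad\text{with}\quad\dim P=o(\dim M).\]
\end{lem}
\begin{proof}
Let $N(M)=P\oplus Q$, where $P$ has no summand in common with $E$, and put $r=\dim\xi_*(P)$. After a scalar base change in $K^u$, all but at most $r$ of the components $K\to P$ of $a$ extend to $E$. As $K^u\to E^u$ factors through $a$, there is a radical endomorphism $\theta\colon N\to E^u\to P\subseteq N$ with $(1-\theta)a=(a',a_Q)$, where $a'$ vanishes on all but at most $r$ copies of $K$. Hence $\coker a'$ is a summand of the quotient of $M$ by a submodule of dimension at most $r\dim K$. If $r=0$, then $P$ is a summand of $M$. In general, \eqref{lip} gives for each $G\in C(A)$ a constant $c$ with
\begin{equation}\label{contact}
\dim G(P)\le\dim G(M)+c\dim\xi_*(P).
\end{equation}

There are $G$ in the kernel of $\rho$ and numbers $\varepsilon,D>0$ such that $\dim G(X)\ge\varepsilon\dim X$ for all indecomposable $X$ with $\xi^*(X)=0$ and $\dim X>D$. Otherwise compactness would give a limit vanishing on the kernel of $\rho$ and on the dual of $\xi^*$, against maximality. By Proposition \ref{sqrt} we may enlarge $D$ so that $c\dim\xi_*(X)\le\frac\varepsilon2\dim X$ for these $X$, and $D>\dim E$. Let $P$ be the sum of the indecomposable summands of $N(M)$ of dimension greater than $D$. Then \eqref{contact} gives $\frac\varepsilon2\dim P\le\dim G(M)=o(\dim M)$.

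Now let $\dim M>D$, and let $X$ be one of the remaining summands. If $X$ is homogeneous, then $\xi_*(X)=0$ by \eqref{defect}. As $X$ is not a summand of $M$, it is then a summand of $E$. By Section \ref{tame} (2), only finitely many $X$ occur.
\end{proof}

For $n=(x_1,\dots,x_l,u)\in\mathbb Z_{\ge0}^{l+1}$, a map $b\colon K^u\to\bigoplus C_j^{x_j}$ is said to have \emph{type} $n$.

\begin{lem}\label{ncrank}
For every $V$ there is a maximum $\gamma_V$ of finitely many integral linear forms on $\mathbb R^{l+1}$ with the following properties. Every $b$ of type $n$ satisfies $[\coker b,V]\ge\gamma_V(n)$. For fixed $n$ and all large $m$, a general $b$ of type $mn$ satisfies $[\coker b,V]=\gamma_V(mn)$.
\end{lem}
\begin{proof}
We use the description of the non-commutative rank in \cite{FR,IQS}. Let $\mathcal L$ be a linear space of maps $U\to U'$. Then for all large $m$, the smallest dimension of the kernel of an element of $\mathcal L\otimes M_m(k)$ equals
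\[m\cdot\max_{U_0\subseteq U}(\dim U_0-\dim\mathcal LU_0).\]

Apply this to the maps $\Hom(b,V)$ with $b$ of type $n$, whose kernels are the spaces $\Hom(\coker b,V)$. Passing to $\mathcal L\otimes M_m(k)$ replaces $n$ by $mn$. A sum of maximising subspaces is again maximising, so the largest one is stable under $\prod\mathrm{GL}_{x_j}(k)$. It therefore has the form $\bigoplus U_j\otimes k^{x_j}$ with $U_j\subseteq\Hom(C_j,V)$. Thus we may take
\[\gamma_V(n)=\max_{(U_j)}\Big(\sum_jx_j\dim U_j-u\dim\sum_jU_j\circ\Hom(K,C_j)\Big).\]
Only finitely many linear forms occur, and each is a lower bound for the dimension of the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
Write the $\varphi_i$ as integral combinations of functions $[-,V]$ with $V$ in a finite set $\mathcal V$, and choose $\xi$ by Lemma \ref{adapted}. For $M$ in the net let $n(M)=(x_1,\dots,x_l,u)$ be as in Lemma \ref{pieces}. On a subnet, $n(M)/\dim M$ converges to some $d\in\mathbb R_{\ge0}^{l+1}$. We claim that
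\begin{equation}\label{equal}
\gamma_V(d)=\rho([-,V])\quad\text{for }V\in\mathcal V.
\end{equation}

The quotient of $M$ by the image of $P$ is the cokernel of a map of type $n(M)$. So $\gamma_V(d)\le\rho([-,V])$ for every module $V$.

If $\xi_*(V)=0$, then $\Hom(-,V)$ is exact on \eqref{one}. Hence
\[[M,V]=\sum x_j[C_j,V]-u[K,V]+o(\dim M)\le\gamma_V(n(M))+o(\dim M),\]
and equality holds for $V$. This applies to $Z$ and to the modules $V_s$.

By Lemma \ref{ncrank}, a sequence $0\to V_j\to V_{j+1}\to Z\to0$ gives $\gamma_{V_j}\ge\gamma_{V_{j+1}}-\gamma_Z$ at all non-negative integral points, and hence at $d$. Since the sequence is negligible, $\rho([-,V_j])=\rho([-,V_{j+1}])-\rho([-,Z])$. Descending induction on $j$ proves \eqref{equal}.

Any sign pattern of finitely many integral linear forms that occurs at a real point also occurs at an integral point. So there is $n\in\mathbb Z_{\ge0}^{l+1}$ at which each $\gamma_V$ is attained by the same form as at $d$, and at which the combinations of these forms corresponding to the $\varphi_i$ have the same signs as at $d$. Take $T=\coker b$ for a general $b$ of type $mn$ with $m$ large.
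\end{proof}

\section{Orbits of the Translation}

Throughout this section, $\X=\X_F$ has no generic module, and $\fin\X$ denotes its category of finite dimensional modules. The goal is the following.

\begin{thm}\label{orbits}
For every module $V$, the functions $[-,\tau^iV]$ with $i\ge0$ span a finite dimensional space of functions on $\fin\X$.
\end{thm}

The \emph{cone} of a map is the pair formed by its kernel and its cokernel. For two maps with identified cones, a \emph{comparison} from one to the other is a commutative square inducing the identity on the cone. A comparison from $X\to Y$ to $X'\to Y'$ gives an exact sequence
\begin{equation}\label{eta}
\eta\colon0\longrightarrow X\longrightarrow X'\oplus Y\longrightarrow Y'\longrightarrow0.
\end{equation}

\begin{lem}\label{compare}
Let $g\colon X\to Y$ and $g'\colon X'\to Y'$ be irreducible maps between indecomposables with the same cone. After possibly interchanging them, there is a comparison from $g$ to $g'$. If $\eta_*(N)\ne0$, then there are a map $h\colon N\to N_1$ and comparisons from $g$ to $h$ and from $h$ to $g'$. Moreover:
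\begin{itemize}
\item[(1)] $\eta^*(N_1)\ne0$, unless $X$ is a summand of $N$.
\item[(2)] $[W,N]-[W,N_1]=[W,X]-[W,Y]$ whenever $\eta^*(W)=0$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim is (W) or its dual. Let $\sigma\colon X\to X'$ be the resulting map, and let $x\colon X\to N$ be a map that does not factor through $X'\oplus Y$.

If $g$ is injective, let $h$ be its pushout along $x$. A comparison from $g'$ to $h$, with component $x'\colon X'\to N$, would make $x-x'\sigma$ factor through $g$. So (W) gives a comparison from $h$ to $g'$.

If $g$ is surjective with kernel $C$, then $x|_C$ does not extend to $X'$, for the same reason. So $C\to X'$ factors through $x|_C$, and we let $h$ be the cokernel of $x|_C$.

The two comparisons give exact sequences $\eta_1,\eta_2$ with $\dim\eta_1^*+\dim\eta_2^*=\dim\eta^*$. This proves (2). The sequence $\eta_1\colon0\to X\to N\oplus Y\to N_1\to0$ splits only if $X$ is a summand of $N$, which proves (1).
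\end{proof}

Let $f$ be as in Corollary \ref{size}. By a \emph{coray} we mean a sequence $Z_1,Z_2,\dots$ of distinct indecomposables, neither projective nor homogeneous, such that $f(Z_{a+1})-f(Z_a)$ is bounded and there are almost split sequences
\begin{equation}\label{mesh}
0\longrightarrow\tau Z_{a+1}\longrightarrow\tau Z_a\oplus Z_{a+2}\longrightarrow Z_{a+1}\longrightarrow0.
\end{equation}
By Section \ref{tame} (2) we have $\dim Z_a\to\infty$. A \emph{cone at $a$} is the cone of some irreducible map $Z_{a+1}\to Z_a$.

\begin{lem}\label{cones}
Every infinite set of indices has arbitrarily large finite subsets with a common cone.
\end{lem}
\begin{proof}
We may assume that the maps are all surjective or all injective. We treat the first case, the second being dual. Write $f$ as a combination of functions $[-,W]$. If a kernel $C$ has larger dimension than all these $W$, then $f$ is additive on $0\to C\to Z_{a+1}\to Z_a\to0$ by the dual of (W). So the kernels are indecomposable of bounded dimension.

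Only finitely many of them are not homogeneous. If infinitely many kernels occur at one index $a$, then by Chevalley's theorem they include almost all members of one of the finitely many families in Section \ref{tame} (1). It therefore suffices to exclude that the kernels at $a$ are finite in number and all homogeneous.

In that case the kernel $\iota\colon C\to Z_{a+1}$ of a general map $g\colon Z_{a+1}\to Z_a$ has constant isomorphism type. For any $\sigma\colon Z_{a+1}\to Z_a$, the kernel of $g+\epsilon\sigma$ over the dual numbers is then a trivial deformation of $C$. This means that the pullback of $0\to C\to Z_{a+1}\to Z_a\to0$ along $\sigma\iota$ splits.

The tube of $C$ contains indecomposables $C=C_1\subset C_2\subset\cdots$ with compatible surjections $p_n\colon C_n\to C_{n-1}$ with kernel $C_1$. As $Z_{a+1}$ is outside the tube, $[C_n,Z_{a+1}]=n[C,Z_{a+1}]$. So $\iota$ extends to a map $\phi\colon C_n\to Z_{a+1}$. Write $g\phi=\phi'p_n$ and put $y=\phi'|_{C_1}$. The pullback along $y$ has middle term $C_2$, so $y$ is not of the form $\sigma\iota$. The dual of (W) gives $\alpha\colon Z_a\to Z_{a+1}$ with $\alpha y=\iota$. Thus $(\alpha g)\phi=(\alpha\phi')p_n$, and $\alpha\phi'$ again extends $\iota$. Iterating, we get a non-zero product of $n-1$ radical endomorphisms of $Z_{a+1}$ for every $n$. This is impossible.
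\end{proof}

Put $\delta_a=[-,Z_{a+1}]-[-,Z_a]$ and $\delta^a=[Z_{a+1},-]-[Z_a,-]$.

\begin{prop}\label{coray}
For every coray there is $p>0$ with the following properties.
\begin{itemize}
\item[(1)] For each module $N$ we have $\delta_{a+p}(N)=\delta_a(N)$ for all large $a$.
\item[(2)] $\dim F(Z_a)\to\infty$.
\item[(3)] For all large $a$ we have $\delta_{a+p}=\delta_a$ on $\fin\X$.
\end{itemize}
\end{prop}
\begin{proof}
Say that $N$ \emph{separates} two indices $a\ne b$ if $\delta^a(N)\ne\delta^b(N)$, or if $Z_{a+1}$ or $Z_{b+1}$ is a summand of $N$. Call $(a,b)$ \emph{close} if $a$ and $b$ have a common cone and no module of dimension at most $\dim A$ separates them. For indices with a common cone, the sequence \eqref{eta} satisfies $\dim\eta_*=|\delta^a-\delta^b|$ and $\dim\eta^*=|\delta_a-\delta_b|$.

\emph{Step 1: finding a close pair.} Call $a$ \emph{low} if $\dim Z_c\ge\dim Z_{a+1}>\dim A$ for all $c>a$. There are infinitely many low indices. By Lemmas \ref{cones} and \ref{compare} there are arbitrarily long chains of comparisons between irreducible maps at distinct low indices. Suppose that each consecutive pair is separated by a module of dimension at most $\dim A$, which we may take indecomposable. By Lemma \ref{compare} we can insert these modules into the chain. The maps between them are radical, as they factor through larger indecomposables. Their composite is non-zero, because comparisons preserve the kernel or the extension class. This contradicts the Harada-Sai lemma. So there is a close pair $(a,b)$ of low indices, say with $p=b-a>0$.

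\emph{Step 2: moving a close pair.} Let $(a,b)$ be any close pair, with sequence $\eta$. Then $\eta_*$ vanishes on $A$, and on $S$, $I$ and $I/S$ for every simple $S$ with injective hull $I$. So $[-,S]$ and $\dim\Ext^1(-,S)$ are additive on $\eta$. The horseshoe lemma therefore gives an exact sequence of \emph{minimal} projective presentations. Apply the Nakayama functor. Since $\eta_*(A)=0$, the snake lemma gives an exact sequence
\[0\longrightarrow\tau X\longrightarrow\tau X'\oplus\tau Y\longrightarrow\tau Y'\longrightarrow0.\]
Its components $\tau X\to\tau Y$ and $\tau X'\to\tau Y'$ are irreducible and have the same cone. Complete them to almost split sequences \eqref{mesh}. This shows that $a+1$ and $b+1$ have a common cone. Further, \eqref{mesh} and \eqref{AR} give
\begin{equation}\label{transfer}
\delta_{a+1}(N)=\delta_{b+1}(N)\quad\text{if $N$ does not separate $a$ and $b$.}
\end{equation}
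Here the terms coming from projective presentations cancel, since these are additive on $\eta$.

Now let $N$ separate $a+1$ and $b+1$. We claim that there is $N_1$ separating $a$ and $b$ such that
\begin{equation}\label{descend}
[W,N]-[W,N_1]=\delta_{a+1}(W)\quad\text{whenever }\delta_{a+1}(W)=\delta_{b+1}(W).
\end{equation}
If $N$ has a summand $Z_{a+2}$ or $Z_{b+2}$, replace it by $Z_{a+1}$ or $Z_{b+1}$. Otherwise Lemma \ref{compare} gives $N_1$ satisfying \eqref{descend} and $\delta_{a+1}(N_1)\ne\delta_{b+1}(N_1)$, and \eqref{transfer} applies. The choice $W=A$ is always allowed in \eqref{descend}.

\emph{Step 3: iteration.} Take the pair from Step 1, and let $m_j$ be the least dimension of a module separating $a+j$ and $b+j$. By Step 2 and induction, $(a+j,b+j)$ is close and
\[m_j\ge m_0+\dim Z_{a+j+1}-\dim Z_{a+1}\ge m_0>\dim A.\]
So $m_j\to\infty$, and \eqref{transfer} gives (1). Lemma \ref{growth}, applied to each residue class modulo $p$, gives (2).

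Write $\dim F$ as a combination of functions $[W,-]$. By (1), equation \eqref{descend} applies to these $W$ at $(a+j,b+j)$ for all large $j$. So the least value of $\dim F$ on a module separating $a+j$ and $b+j$ is at least $\dim F(Z_{a+j+1})$ minus a constant. By (2), for large $j$ no module in $\X$ separates them. Now \eqref{transfer} gives (3).
\end{proof}

Call an indecomposable module \emph{special} if it is projective or injective, if it is adjacent to such a module in the Auslander-Reiten quiver, or if $f$ or $\dim F$ is not additive on the almost split sequence ending in it. There are finitely many special modules. If neither $M$ nor $\tau M$ is special, then $\tau$ carries the middle term for $M$ to the middle term for $\tau M$.

\begin{proof}[Proof of Theorem \ref{orbits}]
Call the $\tau$-orbit of an indecomposable $M$ \emph{escaping} if the modules $\tau^iM$ with $i\ge0$ are non-zero and distinct. Then $f(\tau^iM)\to\infty$ by Section \ref{tame} (2). We may assume that $V$ is indecomposable with an escaping orbit.

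\emph{The orbit graph.} For an escaping orbit and large $i$, the summands of the middle term for $\tau^iM$ lie in escaping orbits, with multiplicities independent of $i$. This defines a locally finite graph on the escaping orbits. Summands in the orbit of $M$ itself come in pairs $\tau^{i+s}M$, $\tau^{i+1-s}M$, and each pair counts as a loop. Let $\Delta$ be the connected component containing the orbit of $V$.

By Corollary \ref{size}, the limits of $f(\tau^iM)/f(\tau^iV)$ along a non-principal ultrafilter define a positive additive function on $\Delta$. Pairing it with the positive radical vector of a Euclidean subgraph shows that such a subgraph is all of $\Delta$. Finite Dynkin diagrams have no positive additive function. So $\Delta$ is Euclidean, possibly a single loop, or one of $A_\infty$, $A_\infty^\infty$, $D_\infty$, compare \cite{HPR}.

Along a path in $\Delta$ we may label modules $Z_j(i)$ in the $j$-th orbit, for large $i$, so that $Z_j(i+1)=\tau Z_j(i)$ and the almost split sequences at vertices of degree two are
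\begin{equation}\label{grid}
0\to Z_j(i+1)\to Z_{j-1}(i+1)\oplus Z_{j+1}(i)\to Z_j(i)\to0.
\end{equation}
The function $[N,-]$ is additive on an almost split sequence unless its end term is a summand of $N$.

We shall find $h>0$ such that, for each $M$ in an orbit of $\Delta$,
\begin{equation}\label{recur}
[-,\tau^{i+2h}M]-2[-,\tau^{i+h}M]+[-,\tau^iM]=0\quad\text{for all large }i.
\end{equation}
We prove this first at each single module $N$, and then uniformly on $\fin\X$. The latter gives the theorem. By Lemma \ref{growth}, the former already implies:
\begin{itemize}
\item[($*$)] For each such $M$, only finitely many $\tau^iM$ with $i\ge0$ lie in $\X$.
\end{itemize}

\emph{The case of a finite graph.} If $\Delta$ is a Euclidean tree, the values of $[N,-]$ on consecutive slices are related by the Coxeter transformation $\Phi$, and $(\Phi^h-1)^2=0$ for some $h>0$.

If $\Delta$ is a cycle of length $l$, label its universal cover as in \eqref{grid}. Then $Z_{j+l}(i)=Z_j(i+q)$ for some integer $q$. We have $q\ne0,l$, since there are no sectional cycles \cite{BS}. Locally, the change of $[N,-]$ along $Z_{j+1}(i)\to Z_j(i)$ depends only on $i+j$, so it has period $|l-q|$. The change along $Z_{j-1}(i+1)\to Z_j(i)$ depends only on $i$, so it has period $|q|$. We take $h=|q(l-q)|$.

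In both cases, the relation \eqref{recur} at $i$ uses only almost split sequences within a bounded distance of $\tau^iM$. So it holds for large $i$ at each $N$, and by ($*$) uniformly on $\fin\X$.

\emph{The case of an infinite graph.} Consider an infinite arm of $\Delta$, with vertices $j\ge1$ which have degree two for $j\ge2$. Only finitely many of its orbits contain special modules. After a shift of $i$, the modules $Z_j(i)$ are therefore defined and not special for all $j\ge1$ and $i\ge0$, and \eqref{grid} holds for $j\ge2$. Put $Z_a=Z_a(0)$. For $\varphi=f$ and $\varphi=\dim F$, additivity gives
\begin{equation}\label{sum}
\varphi(Z_j(i))=\varphi(Z_1(i))+\varphi(Z_{i+j})-\varphi(Z_{i+1}).
\end{equation}
Compare $i=0$ and $i=1$, and use Corollary \ref{size}. This shows that $f(Z_{j+1})-f(Z_j)$ is bounded, so $(Z_a)$ is a coray. It also excludes $\Delta=A_\infty$. For there the arm can start at the end vertex, and then $f(Z_{j+1})-f(Z_j)=f(\tau^jZ_1)\to\infty$.

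Put $\delta(j,i)=[-,Z_{j+1}(i)]-[-,Z_j(i)]$. By \eqref{grid}, it agrees with $\delta_{i+j}$ on modules that have no summand $Z_{j'}(i')$ with $i'+j'=i+j$. So by Proposition \ref{coray} (1) it is eventually periodic in $i$ at each $N$, with a period independent of $N$.

If $\Delta=A_\infty^\infty$, then $[-,\tau^{i+1}M]-[-,\tau^iM]$ is a sum of two such functions, one for an arm in each direction.

If $\Delta=D_\infty$, start the arm at the branch vertex. Let $Z_0(i)=Z'(i)\oplus Z''(i)$ be the sum of the modules at the two leaves. Then \eqref{grid} also holds for $j=1$. The almost split sequences at the leaves show that $[-,Z_0(i+1)]-[-,Z_0(i)]=2\delta(0,i)$, and that $[-,Z'(i)]-[-,Z''(i)]$ changes sign with each step. The remaining orbits are reached by adding functions $\delta(j,i)$.

In both cases \eqref{recur} follows at each $N$, with $h$ an even common multiple of the periods. Hence ($*$) holds. By Proposition \ref{coray} (1) and (2), $\dim F(Z_a)$ differs by a bounded amount from a linear function of positive slope. So \eqref{sum} gives $j_0$ with $Z_j(i)\notin\X$ for all $j\ge j_0$ and $i\ge0$. Together with ($*$), this shows that only finitely many of the almost split sequences used above end in $\X$. The same argument, now with Proposition \ref{coray} (3), proves \eqref{recur} uniformly on $\fin\X$.
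\end{proof}

\section{Brauer-Thrall II}

It remains to treat periodic modules and to combine the results.

\begin{lem}\label{periodic}
If $\X=\X_F$ has no generic module, then it contains only finitely many complete $\tau$-orbits of periodic indecomposable modules.
\end{lem}
\begin{proof}
A component of the stable Auslander-Reiten quiver that contains a periodic module is finite or a tube \cite{HPR}. In a tube, let $M_r$ be the sum of the modules of quasi-length $r$. For large $r$, the sum of the almost split sequences ending in these modules is
\[0\to M_r\to M_{r-1}\oplus M_{r+1}\to M_r\to0.\]
So Lemma \ref{growth} gives $\dim F(M_r)\to\infty$. Hence each component has only finitely many orbits in $\X$.

Almost all of these components contain no special module. Such a component is a component of the full Auslander-Reiten quiver without projective modules. So it is infinite, and thus a tube. On it $\dim F(M_r)=r\dim F(M_1)$, and this is non-zero by the above. So none of its orbits lies in $\X$.
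\end{proof}

\begin{thm}\label{main}
Let $A$ be a tame algebra over an algebraically closed field and $\X=\X_F$ a constructible subcategory of $\Mod A$. Then conditions {\rm(1)--(4)} of Theorem A are equivalent. In particular, if $\X$ is of infinite type, then it is of strongly unbounded type.
\end{thm}
\begin{proof}
The implications (2) $\Rightarrow$ (1) $\Rightarrow$ (4) are clear, and (3) $\Rightarrow$ (2) is Section \ref{tame} (3). Assume (4), and suppose that $\X$ has no generic module. Then $\X$ has finitely many indecomposables in each dimension. So (4) gives a limit that vanishes on $F$, and hence a limit $\rho$ with maximal kernel and $\rho(F)=0$.

Adding finitely many simple functors to $F$ preserves $\rho(F)=0$. By Lemma \ref{periodic} we may therefore assume that $\X$ contains no complete periodic orbit.

Consider the functions
\[M\mapsto\dim\tau^{-i}M-\dim M\quad\text{and}\quad M\mapsto\dim F(\tau^{-i}M)\qquad(i\ge0).\]
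By \eqref{invariant}, $\rho$ vanishes on all of them. Choose a finite set $\mathcal V$ of modules such that the functions $[-,V]$ with $V\in\mathcal V$ generate a group containing $\Lambda_0$, $\dim$ and $\dim F$. By \eqref{shift}, the group generated by all $[-,\tau^iV]$ with $V\in\mathcal V$ and $i\ge0$ is stable under $\varphi\mapsto\varphi\circ\tau^{-1}$. So it contains the displayed functions. By Theorem \ref{orbits} there are finitely many of the displayed functions, say $\varphi_1,\dots,\varphi_r$, whose restrictions to $\fin\X$ span the restrictions of all of them.

Theorem \ref{signs} gives a module $T$ with $\dim T>0$, $F(T)=0$ and $\varphi_1(T)=\dots=\varphi_r(T)=0$. Then all the displayed functions vanish at $T$. That is, $\tau^{-i}T$ lies in $\X$ and has the same dimension as $T$ for every $i\ge0$.

Some indecomposable summand $T_0$ of $T$ has $\tau^{-i}T_0\ne0$ for all $i\ge0$. These modules lie in $\X$ and have bounded dimension, so there are only finitely many of them. Hence $T_0$ is periodic and its orbit lies in $\X$. This is a contradiction.
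\end{proof}

\begin{coro}\label{perfect}
Let $k$ be an infinite perfect field and $A$ a finite dimensional $k$-algebra such that $\bar A=A\otimes_k\bar k$ is tame. Then every constructible subcategory $\X\subseteq\Mod A$ of infinite type is of strongly unbounded type.
\end{coro}
\begin{proof}
The $\bar A$-modules whose restriction lies in $\X$ form a constructible subcategory $\bar\X$ of infinite type \cite[Lemma 4.6]{S}. It contains a generic module by Theorem \ref{main}. The proof of \cite[Theorem 4.7]{S} uses the Krull-Gabriel dimension only to show that $\bar A$ is tame and that $\bar\X$ contains a generic module. From these two facts it deduces that $\X$ is of strongly unbounded type.
\end{proof}

\begin{coro}\label{domestic}
Let $A$ be domestic. A closed subset $\mathcal U$ of the Ziegler spectrum with infinitely many finite dimensional points contains a generic module.
\end{coro}
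\begin{proof}
There are only finitely many generic modules \cite[Corollary 5.7]{CB2}. Suppose that none lies in $\mathcal U$. For each of them choose a functor in $C(A)$ which is non-zero on it and vanishes on $\mathcal U$. The direct sum of these functors defines a constructible subcategory of infinite type without generic modules. This contradicts Theorem \ref{main}.
\end{proof}

\end{document}
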